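\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Gb}{\mathcal{G}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Hfull}{\mathcal{H}_{@,U}}
\newcommand{\Gfull}{\mathcal{G}_{@,U}}
\newcommand{\Hconv}{\mathcal{H}^{-}_{@,U}}
\newcommand{\HL}{\mathsf{HL}}
\newcommand{\GL}{\mathsf{GHL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\mos}{\mathsf{m}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\sep}{\mathsf{sep}}

\title{Tight Bounds on Interpolants for Hybrid Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In hybrid modal logics, a valid implication need not have a Craig interpolant. Jung, Ko\l{}odziejski, and Wolter recently showed that if it has one, then an interpolant can be computed in fourfold exponential time, and they asked for the exact complexity. We answer this question for all six logics they consider. Interpolants can be computed, as DAGs, in doubly exponential time. Written out as formulae, they have doubly exponential size in the absence of the universal modality and triply exponential size in its presence. All these bounds are unconditionally optimal, up to a constant factor in the top exponent. In particular, two nominals and modal depth four already force doubly exponential DAG-size. We also show that adding converse modalities to the ungraded logic with the universal modality raises the optimal time and DAG-size by exactly one exponential.
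\end{abstract}

\section{Introduction}

A \emph{Craig interpolant} for an implication $\varphi\to\psi$ is a formula that follows from $\varphi$, entails $\psi$, and contains no non-logical symbol missing from either of them. In a logic with the Craig interpolation property (CIP), every valid implication has an interpolant, and one can typically be read off a proof. Hybrid modal logics, known in knowledge representation as description logics with nominals, lack the CIP~\cite{ABM01}, and so do their natural decidable extensions~\cite{tC05}. Their interpolants are nevertheless in demand as explicit definitions, referring expressions, and separators of data examples~\cite{AJMOW23}. This paper determines how large such interpolants have to be and how long it takes to compute them.

We consider basic hybrid logic $\Hb$, its extension $\Hb_@$ by the $@$-operator, and the further extension $\Hfull$ by the universal modality. These form the family $\HL$. Adding graded modalities gives the family $\GL=\{\Gb,\Gb_@,\Gfull\}$. Jung, Ko\l{}odziejski, and Wolter~\cite{JKW26} proved that in all six logics an interpolant, if there is one, can be constructed in fourfold exponential time and has at most fourfold exponential size. For $\Hfull$ and $\Gfull$ they gave lower bounds, triply exponential for size and doubly exponential for DAG-size, and they posed the exact complexity as their central open question. For the other four logics we know of no earlier superexponential lower bound. Our main result closes all of these gaps.

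\begin{theorem}\label{thm:main}
Let $\Lg\in\HL\cup\GL$. If $\varphi,\psi\in\Lg$ have total size at most $n$ and $\varphi\to\psi$ has a Craig interpolant in $\Lg$, then a DAG representing one can be computed in time $2^{2^{O(n)}}$. In the worst case, the least DAG-size and the least size of an interpolant are as follows, and the computed interpolant meets both bounds.
\begin{center}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{l|cc}
$\Lg$ & DAG-size & size\\\hline
$\Hb,\ \Hb_@,\ \Gb,\ \Gb_@$ & $2^{2^{\Theta(n)}}$ & $2^{2^{\Theta(n)}}$\\
$\Hfull,\ \Gfull$ & $2^{2^{\Theta(n)}}$ & $2^{2^{2^{\Theta(n)}}}$
\end{tabular}
\end{center}
\end{theorem}

The upper bounds hold with grades in binary, and also when the interpolant is required to lie in a weaker one of the six logics than the input.

As in~\cite{JKW25,JKW26}, we proceed in rounds and attach to every type a consequence in the shared signature. As in~\cite{JKW26}, these consequences depend on a case distinction that records which earlier consequences hold at the nominals. The savings come from three ideas.
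\begin{description}
\item[(mono)] Our consequences only become stronger from round to round. A case is therefore determined by the rounds in which they cease to hold at the nominals. This leaves only doubly exponentially many cases, even after doubly exponentially many rounds.
\item[(nest)] We write the information about the nominals into the consequences themselves and combine the cases one round at a time. Combining them then costs no extra exponential, and no constructed formula is ever tested for satisfiability.
\item[(window)] Without the universal modality, the construction need not stabilize globally. It suffices that it is stable at the nominals for linearly many consecutive rounds, which happens within exponentially many rounds.
\end{description}
The new lower bound shows that a doubly exponential case distinction is unavoidable already in $\Hb$.

It is also left open in~\cite{JKW26} whether interpolant construction extends to converse modalities. For the extension $\Hconv$ of $\Hfull$ by converse, we show that it does and determine the price.

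\begin{theorem}\label{thm:conv}
In $\Hconv$, Craig interpolants can be computed as DAGs in time $2^{2^{2^{O(n)}}}$ whenever they exist. Their least DAG-size is $2^{2^{2^{\Theta(n)}}}$ in the worst case.
\end{theorem}

\subparagraph{Related Work.}
Interpolant existence is \textsc{coNExpTime}-complete for $\Hb$ and \textsc{2ExpTime}-complete for $\Hfull$~\cite{AJMOW23}. From that work we take the construction of bisimilar models out of mosaics, with each nominal confined to one mosaic per side. Assigning a consequence to every type of a mosaic was introduced in~\cite{JKW25} for logics without nominals. Our way of combining cases is the familiar translation of communication protocols into formulae~\cite{KW90}, and the doubly exponential lower bound is a fooling set argument in the sense of communication complexity~\cite{KN97}. The triply exponential lower bound on size is due to~\cite{JKW26} for inputs of polynomial size. We give a variant of their construction with inputs of linear size in order to obtain the top exponent. For interpolant size in modal logics without nominals, see~\cite{tCKW26}.

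\section{Preliminaries}

Formulae of $\Gfull$ are built from propositional variables $p$, nominals $a$, and relation symbols $R$ by the grammar
\[
\varphi::=\top\mid p\mid a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\dia{{\geq}m\,R}\varphi\mid @_a\varphi\mid\dia{U}\varphi\qquad(m\geq1).
\]
We write $\dia{R}$ for $\dia{{\geq}1\,R}$. Boxes, upper bounds on the number of successors, and the other connectives are abbreviations. Omitting $\dia{U}$ yields $\Gb_@$, and omitting also $@$ yields $\Gb$. The logics $\Hfull,\Hb_@,\Hb$ are the respective fragments with $m=1$.

A \emph{model} $\M$ interprets variables as sets of points, nominals as points, and relation symbols as binary relations. The formula $a$ holds only at $a^\M$. The formula $\dia{{\geq}m\,R}\varphi$ holds at the points with at least $m$ $R$-successors satisfying $\varphi$. Finally, $@_a\varphi$ holds if $\varphi$ holds at $a^\M$, and $\dia{U}\varphi$ holds if $\varphi$ holds somewhere.

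The \emph{size} $|\varphi|$ counts the nodes of the syntax tree, a node $\dia{{\geq}m\,R}$ being weighted by the number of binary digits of $m$. Our lower bounds do not use these weights. The \emph{DAG-size} is the number of distinct subformulae. The \emph{modal depth} is the nesting depth of the operators $\dia{{\geq}m\,R}$.

A \emph{signature} $\sigma$ is a finite set of variables, nominals, and relation symbols, and $\Lg(\sigma)$ consists of the $\Lg$-formulae over $\sigma$. An \emph{$\Lg(\sigma)$-separator} for $\varphi_1,\varphi_2$ is a formula $\chi\in\Lg(\sigma)$ with $\varphi_1\models\chi$ and $\varphi_2\models\neg\chi$. If $\sigma$ is the set of shared symbols, these are the Craig interpolants for $\varphi_1\to\neg\varphi_2$. In our lower bounds all shared symbols belong to $\sigma$, and conjoining a tautology of size $O(|\sigma|)$ makes all of $\sigma$ shared. It thus suffices to study separators.

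An \emph{$\Lg(\sigma)$-bisimulation} between $\M_1$ and $\M_2$ is a relation $Z$ between their points with the following properties.
\begin{itemize}
\item Related points agree on the variables and nominals in $\sigma$.
\item For related points and $R\in\sigma$, every $R$-successor of either one is related to an $R$-successor of the other. If $\Lg\in\GL$, then for every finite set of successors the related successors can be chosen pairwise distinct.
\item If $\Lg$ has $@$, then $(a^{\M_1},a^{\M_2})\in Z$ for all nominals $a\in\sigma$.
\item If $\Lg$ has $U$, then every point of either model occurs in $Z$.
\end{itemize}
We call $\varphi_1,\varphi_2$ \emph{jointly $\Lg(\sigma)$-consistent} if they are satisfied at points related by such a bisimulation. Related points satisfy the same $\Lg(\sigma)$-formulae, by the usual induction~\cite{AtC07,dR00}. Hence jointly consistent formulae have no separator. The converse is also known~\cite{AJMOW23,JKW26}, but we do not need it: it follows from our construction.

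\section{Warm-Up: Two Private Nominals}\label{sec:warm}

We begin with an example that shows what separators have to do. It will also yield our first lower bound.

Let $k\geq1$, $\sigma_k=\{R,S,p_1,\dots,p_k\}$, and $J=\{0,1\}^k$. The \emph{index} of a point is the element of $J$ given by the truth values of $p_1,\dots,p_k$, and $\mn{idx}_j$ expresses that the index is $j$. A point \emph{stores} $j$ if it satisfies $\mn{st}_j=\dia{R}\mn{idx}_j$. For a tuple $q$ of $k$ further variables and a sequence $B$ of boxes, put
\[
\mn{eq}(q)=\bigwedge_{i\leq k}(p_i\leftrightarrow q_i),\qquad
\mn{copy}(q,B)=\bigwedge_{i\leq k}\big((p_i\to Bq_i)\wedge(\neg p_i\to B\neg q_i)\big).
\]
Using nominals $a,b$ and disjoint tuples $q,q'$, define
\begin{align*}
\xi_1&=\dia{S}a\wedge\dia{R}[R]\alpha,&
\alpha&=\dia{R}a\wedge\mn{copy}(q,[S][R])\wedge[S][R]\neg\mn{eq}(q),\\
\xi_2&=[S]b\wedge[R]\dia{R}\beta,&
\beta&=\dia{S}b\wedge\mn{copy}(q',[R][R])\wedge[R]\dia{R}\mn{eq}(q').
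\end{align*}
These are $\Hb$-formulae of size $O(k)$, and $\xi_1,\xi_2$ have modal depth four. At a point of index $j$, $\alpha$ implies that no $S$-successor stores $j$, and $\beta$ implies that every $R$-successor stores $j$.

\begin{lemma}\label{lem:warm}
The formulae $\xi_1,\xi_2$ have an $\Hb(\sigma_k)$-separator.
\end{lemma}
\begin{proof}
Let $\chi$ be the disjunction, over all $A\subseteq J$, of
\[
\dia{S}\Big(\bigwedge_{j\in A}\mn{st}_j\wedge\bigwedge_{j\notin A}\neg\mn{st}_j\Big)\wedge\dia{R}[R]\gamma_A,
\]
where
\[
\gamma_A=\bigvee_{j\notin A}(\mn{idx}_j\wedge\dia{R}\neg\mn{st}_j)\vee\bigvee_{j\in A}(\mn{idx}_j\wedge[S]\neg\mn{st}_j).
\]
If $A$ is the set stored by $a$, then all points satisfying $\alpha$ satisfy $\gamma_A$. Hence $\xi_1\models\chi$. At a point satisfying $\xi_2$, the first conjunct can only hold for the set $A$ stored by $b$. For this $A$, all points satisfying $\beta$ refute $\gamma_A$. Hence $\xi_2\models\neg\chi$.
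\end{proof}

The separator cannot mention $a$ or $b$. Instead, it branches on which formulae from an exponentially long list hold there, and uses the answer underneath modal operators. The general construction iterates this step.

\section{Separators in Hybrid and Graded Hybrid Logics}\label{sec:upper}

We treat the six logics at once. The following implies all upper bounds in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
Let $\Lg\in\HL\cup\GL$. Given $\varphi_1,\varphi_2\in\Gfull$ and a signature $\sigma$, let $n=|\varphi_1|+|\varphi_2|+|\sigma|$. In time $2^{2^{O(n)}}$ one can compute the DAG of an $\Lg(\sigma)$-formula that separates $\varphi_1,\varphi_2$ unless they are jointly $\Lg(\sigma)$-consistent. Its size is at most $2^{2^{2^{O(n)}}}$, and at most $2^{2^{O(n)}}$ if $U$ occurs in neither $\varphi_1$ nor $\varphi_2$.
\end{theorem}

\subsection{Types and Mosaics}

Fix $\Lg,\varphi_1,\varphi_2,\sigma$. Let $\Phi$ consist of the subformulae of $\varphi_1,\varphi_2$ and all variables and nominals occurring in $\varphi_1$, $\varphi_2$, or $\sigma$. Then $|\Phi|\leq2n$. Put
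\[
N=2^{2n+1},\qquad\kappa=2^n,\qquad\lambda=\kappa N,\qquad
\tau=\begin{cases}\lambda&\text{if }\Lg\in\GL,\\1&\text{if }\Lg\in\HL.\end{cases}
\]
All grades in the input are at most $\kappa$, and the separator will count up to $\tau$.

A \emph{type} is a set $t\subseteq\Phi$ that respects the Boolean connectives: for formulae in $\Phi$, we have $\top\in t$, $\neg\psi\in t$ iff $\psi\notin t$, and $\psi\wedge\psi'\in t$ iff $\psi,\psi'\in t$. It is \emph{named} if it contains a nominal. The type $\tp_\M(w)$ consists of the formulae of $\Phi$ true at $w$. An \emph{$R$-list for $t$} is a finite sequence $s_1,\dots,s_k$ of types such that
\begin{description}
\item[(L1)] every nominal belongs to $s_j$ for at most one $j$;
\item[(L2)] a formula $\dia{{\geq}m\,R}\psi\in\Phi$ is in $t$ iff $\psi\in s_j$ for at least $m$ indices $j$.
\end{description}
Call a finite set of $R$-successors of $w$ \emph{representative} if, for every type $s$, it contains all $R$-successors of type $s$ or at least $\kappa$ of them. The types of the members of a representative set form an $R$-list for $\tp_\M(w)$.

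A \emph{quasimodel} is a set $Q$ of types such that
\begin{description}
\item[(Q1)] every nominal $a\in\Phi$ belongs to exactly one type $t_a\in Q$;
\item[(Q2)] for $t\in Q$ and formulae in $\Phi$, we have $@_a\psi\in t$ iff $\psi\in t_a$, and $\dia{U}\psi\in t$ iff $\psi$ belongs to some type in $Q$;
\item[(Q3)] for every $t\in Q$ and every $R$, there is an $R$-list for $t$ with entries in $Q$.
\end{description}
The types realized in a model form a quasimodel. To check (Q3), it suffices to consider the relation symbols of the input and lists with multiplicities at most $\kappa$, up to order. So all quasimodels can be computed in time $2^{2^{O(n)}}$.

Let $T_1,T_2$ be quasimodels and let $T$ be their \emph{disjoint} union, so that $|T|\leq N$. We write $t^i_a$ for the type in $T_i$ containing $a$. A \emph{mosaic} is a subset of $T$. Given a family $\theta=(\theta_t)_{t\in T}$ of $\Lg(\sigma)$-formulae, the \emph{mosaic of a point} $x$, in any model, is the set of all $t$ such that $\theta_t$ holds at $x$. Having mosaic $X$ is expressed by
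\[
\mn{is}_X(\theta)=\bigwedge_{t\in X}\theta_t\wedge\bigwedge_{t\in T\setminus X}\neg\theta_t.
\]
The \emph{$R$-view} of $x$ is the function $\mu$ that assigns to each mosaic $X$ the number of $R$-successors of $x$ with mosaic $X$, cut off at $\tau$.

\begin{definition}\label{def:support}
An $R$-view $\mu$ \emph{supports} $t\in T_i$ if there is a sequence $(X_1,s_1),\dots,(X_k,s_k)$ of mosaics $X_j$ and types $s_j\in X_j\cap T_i$ such that
\begin{enumerate}
\item $s_1,\dots,s_k$ is an $R$-list for $t$, and
\item for every mosaic $X$, the number $k_X$ of indices $j$ with $X_j=X$ satisfies $k_X\leq\lambda$ and $\min(k_X,\tau)=\mu(X)$.
\end{enumerate}
\end{definition}

There are triply exponentially many views, so we cannot afford to list those that support $t$. Recursive halving avoids this.

\begin{lemma}\label{lem:step}
For $R\in\sigma$ and $t\in T$, there is an $\Lg(\sigma)$-formula $\mn{step}_{R,t}(\theta)$ that holds at exactly the points whose $R$-view supports $t$. It results from substituting the $\theta_s$ for placeholders in a formula that is independent of $\theta$ and can be written out in time $2^{2^{O(n)}}$.
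\end{lemma}
\begin{proof}
Let $t\in T_i$. The \emph{weight} of a sequence of types is the following vector. For each $\dia{{\geq}m\,R}\psi\in\Phi$, it records the number of entries containing $\psi$, cut off at $m$. For each nominal in $\Phi$, it records the number of entries containing it, cut off at $2$. The binary lengths of the grades sum to at most $n$, so the set $W$ of vectors within these ranges has at most $2^n3^n$ elements. The weight of a concatenation is the coordinatewise cut-off sum $\oplus$ of the weights. Whether a sequence is an $R$-list for $t$ depends only on its weight. Let $W_t$ be the set of vectors that meet the requirements (L1) and (L2).

For a non-empty set $\mathcal X$ of mosaics and $u\in W$, we construct a formula $\eta(\mathcal X,u)$ expressing the following about the $R$-view $\mu$: there is a sequence of pairs $(X_j,s_j)$ with $X_j\in\mathcal X$ and $s_j\in X_j\cap T_i$ whose types have weight $u$ and which satisfies Condition~2 of Definition~\ref{def:support} for all $X\in\mathcal X$.

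For $e\leq\tau$, the statement $\mu(X)=e$ is expressed by
\[
\dia{{\geq}e\,R}\mn{is}_X(\theta)\wedge\neg\dia{{\geq}(e{+}1)\,R}\mn{is}_X(\theta),
\]
where the first conjunct is omitted if $e=0$ and the second if $e=\tau$. For $\tau=1$, this formula is ungraded. Let $\eta(\{X\},u)$ be the disjunction of the statements $\mu(X)=\min(k,\tau)$ over all $k\leq\lambda$ such that some sequence of $k$ types from $X\cap T_i$ has weight $u$. Computing the attainable weights for $k=0,1,\dots,\lambda$ in turn, we obtain this formula in time $2^{O(n)}$. If $|\mathcal X|>1$, split $\mathcal X$ as evenly as possible into $\mathcal X'$ and $\mathcal X''$, and put
\[
\eta(\mathcal X,u)=\bigvee_{u'\oplus u''=u}\big(\eta(\mathcal X',u')\wedge\eta(\mathcal X'',u'')\big).
\]
Then $\mn{step}_{R,t}(\theta)=\bigvee_{u\in W_t}\eta(2^T,u)$ has the required meaning. The recursion has depth at most $N$ and branching $O(|W|^2)$, so it takes time $2^{O(nN)}=2^{2^{O(n)}}$.
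\end{proof}

\subsection{Separator Construction}

A \emph{report for side $i$} is a function from the named types in $T_i$ to mosaics. A \emph{history} of length $\ell\geq0$ is a tuple
\[
h=(T_1,T_2;A^0,\dots,A^{\ell-1}),
\]
where $T_1,T_2$ are quasimodels, each $A^j$ is the union of one report for each side, and $A^0(t)\supseteq\dots\supseteq A^{\ell-1}(t)$ for all named $t\in T$. We write $h|j$ for its prefix of length $j$. A report $A_i$ for side $i$ is \emph{admissible} for $h$ if $\ell=0$ or $A_i(t)\subseteq A^{\ell-1}(t)$ for all named $t\in T_i$. Any admissible reports $A_1,A_2$ extend $h$ to a history $hA$ of length $\ell+1$, where $A=A_1\cup A_2$. Histories are syntactic objects and need not describe any model.

We define a family $\theta^h=(\theta^h_t)_{t\in T}$ for every history $h$. At length $0$, $\theta^h_t$ is the conjunction of the variables and nominals of $\sigma$ that are in $t$ and the negations of those that are not. Inductively,
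\begin{equation}\label{eq:theta}
\theta^{hA}_t=\theta^h_t\wedge\bigwedge_{R\in\sigma}\mn{step}_{R,t}(\theta^h)\wedge\mn{is}_{A(t)}(\theta^h),
\end{equation}
where the last conjunct is present only for named $t$. Let $\mos^h(x)$ be the mosaic of $x$ with respect to $\theta^h$.

A model $\M$ \emph{follows $h$ on side $i$} if $T_i$ is the set of types realized in $\M$ and $A^j(t^i_a)=\mos^{h|j}(a^\M)$ for all $j<\ell$ and all nominals $a\in\Phi$. We then regard $\tp_\M(w)$ as an element of $T_i$.

\begin{lemma}\label{lem:sound}
Suppose that $\M$ follows $h$ on side $i$.
\begin{enumerate}
\item $\tp_\M(w)\in\mos^h(w)$ for every point $w$ of $\M$.
\item There is an admissible report $A_i$ for side $i$ such that $\M$ follows $h(A_1\cup A_2)$ on side $i$, whichever admissible report is chosen for the other side.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction on the length of the history. Length $0$ is immediate. Let $\M$ follow $hA$, and hence $h$, and let $t=\tp_\M(w)$. The first conjunct of~\eqref{eq:theta} holds at $w$ by induction. The last, if present, holds because $\M$ follows $hA$. Now let $R\in\sigma$. For each mosaic $X$, consider the $R$-successors $v$ of $w$ with $\mos^h(v)=X$. If there are at most $\lambda$, select all of them. Otherwise select exactly $\lambda$, including for each type either all those of that type or at least $\kappa$. This is possible as $\lambda=\kappa N$. The selected successors form a representative set, and by induction each has its type in its mosaic. So their pairs $(\mos^h(v),\tp_\M(v))$ show that the $R$-view of $w$ supports $t$.

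For (2), put $A_i(t^i_a)=\mos^h(a^\M)$. This is well defined since a named type is realized at only one point. It is admissible because of the first conjunct of~\eqref{eq:theta}.
\end{proof}

Let $\Theta^h_i$ be the conjunction of
\begin{align*}
&\textstyle\bigvee\{\theta^h_t\mid t\in T_i,\ \varphi_i\in t\},\\
&@_a\theta^h_{t^i_a}\text{ for all nominals }a\in\sigma&&\text{if $\Lg$ has $@$},\\
&\textstyle[U]\bigvee_{t\in T_i}\theta^h_t\ \text{ and }\ \bigwedge_{t\in T_i}\dia{U}\theta^h_t&&\text{if $\Lg$ has $U$}.
\end{align*}
By Lemma~\ref{lem:sound}, in a model following $h$ on side $i$, every point satisfying $\varphi_i$ satisfies $\Theta^h_i$. The number of rounds is
\[
d=\begin{cases}n(2^N+1)&\text{if $U$ occurs in $\varphi_1$ or $\varphi_2$},\\(n+1)(N^2+1)+1&\text{otherwise}.\end{cases}
\]
The next lemma is proved in Section~\ref{sec:stab}. It applies to all histories, including those that no model follows. This is why the algorithm needs no satisfiability tests.

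\begin{lemma}\label{lem:key}
If $h$ has length $d$ and $\Theta^h_1\wedge\Theta^h_2$ is satisfiable, then $\varphi_1,\varphi_2$ are jointly $\Lg(\sigma)$-consistent.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\sep(h)=\Theta^h_1$ for $h$ of length $d$. For shorter $h$, and for the output $\sep$, put
\[
\sep(h)=\bigvee_{A_1}\bigwedge_{A_2}\sep\big(h(A_1\cup A_2)\big),\qquad
\sep=\bigvee_{T_1}\bigwedge_{T_2}\sep(T_1,T_2).
\]
Here $A_i$ ranges over the admissible reports for side $i$, $T_i$ ranges over the quasimodels, and $(T_1,T_2)$ is read as a history of length $0$.

Assume that $\varphi_1,\varphi_2$ are not jointly $\Lg(\sigma)$-consistent, and let $\M,w\models\varphi_i$. We claim that if $\M$ follows $h$ on side $i$, then $\sep(h)$ is true at $w$ for $i=1$ and false at $w$ for $i=2$. For $h$ of length $d$, this follows from $\M,w\models\Theta^h_i$ and Lemma~\ref{lem:key}. For shorter $h$, use downward induction and the report from Lemma~\ref{lem:sound}(2). If $i=1$, it picks a disjunct whose conjuncts are all true. If $i=2$, it picks a false conjunct in every disjunct. This proves the claim. The same argument, with the quasimodel realized in $\M$ in place of the report, shows that $\sep$ is a separator.

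We now count. For named $t$ and $s\in T$, the indices $j$ with $s\in A^j(t)$ form an initial segment. A history is determined by $T_1$, $T_2$, its length, and the lengths of these at most $N^2$ segments. Hence the number of histories of length at most $d$ is bounded by
\begin{equation}\label{eq:count}
2^N(d+1)^{N^2+1},
\end{equation}
which is $2^{2^{O(n)}}$ since $\log d=2^{O(n)}$. By Lemma~\ref{lem:step}, there is $C=2^{2^{O(n)}}$ such that each formula~\eqref{eq:theta} results from substituting the family $\theta^h$ into a formula that can be written out in time $C$. Each $\Theta^h_1$ has $O(N)$ nodes outside its subformulae $\theta^h_t$. The part of $\sep$ above the $\Theta^h_1$ has size linear in the number of histories. Thus the DAG of $\sep$ is computable in time $2^{2^{O(n)}}$.

Finally, $|\theta^h_t|\leq C^{d+1}$ by induction, so $|\sep|\leq2^{2^{O(n)}}C^{d+1}$. This is $2^{2^{2^{O(n)}}}$ in general. If $U$ does not occur in the input, then $d=2^{O(n)}$ and the bound is $2^{2^{O(n)}}$.
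\end{proof}

\subsection{Mosaic Stabilization}\label{sec:stab}

It remains to prove Lemma~\ref{lem:key}. Fix $h=(T_1,T_2;A^0,\dots,A^{d-1})$ and a pointed model $\K,x_0\models\Theta^h_1\wedge\Theta^h_2$. We let $x,y$ range over the points of $\K$ and write $\mos^j$ for $\mos^{h|j}$. By the definition of the formulae $\theta^h_t$, the following hold for $j<d$.
\begin{description}
\item[(M1)] $\mos^{j+1}(x)\subseteq\mos^j(x)$, and the types in $\mos^0(x)$ agree on the variables and nominals in $\sigma$.
\item[(M2)] If $t\in\mos^{j+1}(x)$ and $R\in\sigma$, then the $R$-view of $x$ with respect to $\theta^{h|j}$ supports $t$.
\item[(M3)] If $t\in\mos^{j+1}(x)$ is named, then $\mos^j(x)=A^j(t)$.
\end{description}
If $U$ occurs in the input, we call every mosaic \emph{anchored}. Otherwise, a mosaic is anchored if it contains a named type. In both cases, supersets of anchored mosaics are anchored. Let
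\[
D^j=\{X\mid X\text{ is anchored and }X\subseteq\mos^j(x)\text{ for some }x\}.
\]
By (M1), $D^0\supseteq D^1\supseteq\dots\supseteq D^d$.

\begin{claim}\label{cl:window}
There is $\ell$ with $\ell+n\leq d$ and $D^\ell=D^{\ell+n}$.
\end{claim}
\begin{proof}
If $U$ occurs in the input, then $D^0,D^n,D^{2n},\dots,D^d$ is a descending chain of $2^N+2$ subsets of $2^T$. Two consecutive members must coincide.

Otherwise, define for $j<d$
\[
B^j=\{(t,s)\mid t\text{ is named, and }t\in\mos^{j+1}(x),\ s\in\mos^j(x)\text{ for some }x\}.
\]
Then $B^0,B^{n+1},B^{2(n+1)},\dots,B^{d-1}$ is a descending chain of $N^2+2$ subsets of $T\times T$. So $B^{\ell-1}=B^{\ell+n}$ for some $\ell\geq1$ with $\ell+n<d$. Let $X\in D^\ell$ and let $t\in X$ be named. By (M1), $\{t\}\times X\subseteq B^{\ell-1}=B^{\ell+n}$. In particular, $t\in\mos^{\ell+n+1}(y)$ for some $y$. By (M3), $X\subseteq A^{\ell+n}(t)=\mos^{\ell+n}(y)$. Hence $X\in D^{\ell+n}$.
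\end{proof}

Fix such an $\ell$ and put $D=D^\ell=\dots=D^{\ell+n}$. A \emph{node} is a pair $(r,X)$, consisting of a \emph{rank} and a \emph{label}, such that
\begin{itemize}
\item $r=n$ and $X$ is a maximal element of $D$, or
\item $0\leq r\leq n$, $X$ is not anchored, and $X=\mos^{\ell+r}(x)$ for some $x$.
\end{itemize}
The rank will bound the modal depth up to which the types in the label are realized correctly. If $U$ occurs in the input, then all nodes have rank $n$.

\begin{claim}\label{cl:nodes}
The following hold.
\begin{enumerate}
\item For every node $v=(r,X)$, there is a point $x_v$ with $\mos^{\ell+r}(x_v)=X$.
\item If $0\leq r\leq n$ and $X=\mos^{\ell+r}(x)$ for some $x$, then there is a node $\mn{up}(r,X)$ of rank at least $r$ whose label includes $X$.
\item A named type belongs to the label of at most one node, and that node has rank $n$.
\end{enumerate}
\end{claim}
\begin{proof}
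For non-anchored $X$, (1) and (2) hold by definition. For anchored $X$ in (2), we have $X\in D$ and take a maximal element of $D$ above it.

Let $X$ be maximal in $D$. For some $x$, we have $X\subseteq\mos^{\ell+n}(x)\subseteq\mos^{\ell+n-1}(x)$. All three mosaics are in $D$, so they are equal, which gives (1). By (M3), it also follows that $X=A^{\ell+n-1}(t)$ for every named $t\in X$. As non-anchored mosaics contain no named type, this gives (3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix the points $x_v$ and the nodes $\mn{up}(r,X)$. For $t\in T$, let $\mn{home}(t)$ be a node of rank $n$ whose label contains $t$, if there is one, and a new symbol $*$ otherwise. We give $*$ the rank $n$ and the label $\{t\mid\mn{home}(t)=*\}$, but do not count it as a node. By Claim~\ref{cl:nodes}(3), a named type occurs in the label of its home and in no other label.

\emph{The models.} The points of $\M_i$ are the triples $(v,t,j)$, where $v$ is a node or $*$, $t\in T_i$ belongs to the label of $v$, and $j\in\mathbb N$. For named $t$, we identify all triples that differ only in $j$. A variable holds at $(v,t,j)$ iff it is in $t$, and a nominal $a\in\Phi$ denotes the unique point with type $t^i_a$. The $R$-successors of a point $(v,t,\cdot)$ are defined as follows.
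\begin{itemize}
\item If $R\notin\sigma$ or $v=*$, take an $R$-list $s_1,\dots,s_k$ for $t$ from (Q3). The successors are $(\mn{home}(s_j),s_j,j)$ for $1\leq j\leq k$.
\item If $R\in\sigma$ and $v$ is a node of rank $r\geq1$, then by (M2) the $R$-view of $x_v$ with respect to $\theta^{h|(\ell+r-1)}$ supports $t$. Take a witnessing sequence $(X_1,s_1),\dots,(X_k,s_k)$. Each $X_j$ equals $\mos^{\ell+r-1}(y)$ for some $R$-successor $y$ of $x_v$. The successors are $(\mn{up}(r-1,X_j),s_j,j)$ for $1\leq j\leq k$.
\item If $R\in\sigma$ and $v$ has rank $0$, there are no successors.
\end{itemize}
In the first two cases, the $k$ successors are pairwise distinct by (L1).

\emph{Truth.} We show by induction on $\psi\in\Phi$ that if the modal depth of $\psi$ is at most the rank of $v$, then
\[
\M_i,(v,t,j)\models\psi\quad\text{iff}\quad\psi\in t.
\]
The atomic and Boolean cases are clear. For $\dia{{\geq}m\,R}\psi$, the rank $r$ of $v$ is positive, the $R$-successors have rank at least $r-1$, and their types form an $R$-list for $t$. So the induction hypothesis and (L2) apply. For $@_a\psi$, the point denoted by $a$ has rank $n$ and type $t^i_a$, and we use (Q2). If $\dia{U}\psi\in\Phi$, then all ranks are $n$. Every type in $T_i$ occurs at its home, so (Q2) applies again.

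\emph{The bisimulation.} Let $Z$ relate a point of $\M_1$ to a point of $\M_2$ if their first components are the same node. By (M1) and Claim~\ref{cl:nodes}(1), related points agree on the variables and nominals in $\sigma$. Let $R\in\sigma$ and consider two related points. At rank $0$, neither has an $R$-successor. At positive rank, their successors come from two sequences for the same view. By Condition~2 of Definition~\ref{def:support}, the same mosaics occur in both sequences. If $\Lg\in\GL$, then $\tau=\lambda$, and they even occur equally often. Successors arising from the same mosaic are related by $Z$, so the condition on successors holds.

The remaining conditions follow from $\K,x_0\models\Theta^h_1\wedge\Theta^h_2$ and the inclusions $\mos^d(x)\subseteq\mos^{\ell+r}(x)$. Write $v(x)$ for the node $\mn{up}(n,\mos^{\ell+n}(x))$. It has rank $n$, and its label includes $\mos^d(x)$.
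\begin{itemize}
\item If $\Lg$ has $@$ and $a\in\sigma$, the label of $v(a^\K)$ contains $t^1_a$ and $t^2_a$. So $Z$ relates $a^{\M_1}$ and $a^{\M_2}$.
\item If $\Lg$ has $U$, every $t\in T$ lies in some $\mos^d(x)$, so the label of $*$ is empty. Moreover, every $\mos^d(x)$ meets both $T_1$ and $T_2$, and hence so does the label of every node. Thus all points occur in $Z$.
\end{itemize}
So $Z$ is an $\Lg(\sigma)$-bisimulation. Finally, the label of $v(x_0)$ contains types $t_i\in T_i$ with $\varphi_i\in t_i$, for $i=1,2$. The points $(v(x_0),t_i,0)$ are related by $Z$ and satisfy $\varphi_1$ and $\varphi_2$, respectively.
\end{proof}

\section{Separator Size: Lower Bounds}\label{sec:lower}

In both results of this section, a separator exists in the weakest of the six logics, while the lower bound applies to the strongest. Together they give all lower bounds in Theorem~\ref{thm:main}.

\subsection{DAG-Size}

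\begin{theorem}\label{thm:dag}
Every $\Gfull(\sigma_k)$-separator for the formulae $\xi_1,\xi_2\in\Hb$ of Section~\ref{sec:warm} has DAG-size at least $2^{2^k}$.
\end{theorem}
\begin{proof}
We describe trees over $\sigma_k$ up to isomorphism and identify them with their roots. Variables are false unless an index is specified.

For $A\subseteq J$, the root of the tree $e_A$ has one $R$-successor of index $j$ for each $j\in A$, and these successors are leaves. For $j\in J$ and families $\mathcal A,\mathcal B$ of subsets of $J$, the tree $c(j,\mathcal A,\mathcal B)$ has a root of index $j$. Its $R$-successors are $\omega$ copies of each $e_A$ with $A\in\mathcal A$, and its $S$-successors are $\omega$ copies of each $e_B$ with $B\in\mathcal B$. Let $\mathcal I_j$ be the family of subsets of $J$ containing $j$, and $\mathcal O_j$ the family of those omitting $j$. Put
\[
c^A_j=c(j,\mathcal I_j\cup\{A\},\mathcal O_j),\qquad
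\bar c^A_j=c(j,\mathcal I_j,\mathcal O_j\cup\{A\}).
\]
The tree $u_A$ has one $R$-successor $c^A_j$ for each $j\in J$. For $B\subseteq J$, let $V_B$ consist of all trees obtained by choosing any $A\subseteq J$ and $j\in J$ and replacing the subtree $c^A_j$ of $u_A$ by $\bar c^B_j$. If $j\in A\setminus B$, then $c^A_j=c(j,\mathcal I_j,\mathcal O_j)=\bar c^B_j$. Hence
\begin{equation}\label{eq:fool}
A\not\subseteq B\quad\text{implies}\quad u_A\in V_B.
\end{equation}
The tree $y_A$ has a single $S$-successor $e_A$, and $\omega$ copies of every tree in $V_A$ as $R$-successors. The tree $x_A$ is $y_A$ with one additional $R$-successor $u_A$.

Take the disjoint union of all $x_A$ and $y_A$, and merge certain copies of $e_A$. In $x_A$, merge the $S$-successor of the root with one $R$-successor $e_A$ of each $c^A_j$ in the additional subtree $u_A$. In $y_A$, merge the $S$-successor of the root with one $S$-successor $e_A$ of each substituted subtree $\bar c^A_j$. Call the result $\K$. The merged copies have different parents, so no point changes its tree unfolding. Points of $\K$ with isomorphic unfoldings satisfy the same $\Gfull(\sigma_k)$-formulae, because $\sigma_k$ has no nominals and formulae $\dia{U}\psi$ have the same value throughout $\K$.

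For each $A$, we can make $\xi_1$ true at $x_A$ by interpreting the symbols outside $\sigma_k$. Let $a$ denote the $S$-successor of $x_A$. In the additional subtree $u_A$, let $q$ have the value $j$ at the leaves reached from $c^A_j$ by an $S$-edge followed by an $R$-edge. These leaves were not merged, so there is no conflict. None of them has index $j$, since the $S$-successors of $c^A_j$ come from $\mathcal O_j$. Thus all $R$-successors of $u_A$ satisfy $\alpha$.

Similarly, we can make $\xi_2$ true at $y_A$. Let $b$ denote its $S$-successor, and let $q'$ have the value $j$ at the leaves two $R$-edges below each substituted $\bar c^A_j$. As the $R$-successors of $\bar c^A_j$ come from $\mathcal I_j$, this point satisfies $\beta$.

Therefore a separator $\chi$ is true at every $x_A$ and false at every $y_A$ in $\K$. These two points agree on the variables and on all formulae that begin with $\dia{U}$ or $\dia{{\geq}m\,S}$. So they disagree on some subformula $\dia{{\geq}m\,R}\psi_A$ of $\chi$. If $\psi_A$ held at a tree in $V_A$, both points would have infinitely many $R$-successors satisfying it. Hence $\psi_A$ is false at all trees in $V_A$, and so it must be true at $u_A$.

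Let $A\neq B$, say $A\not\subseteq B$. Then $\psi_A$ is true at $u_A$, while $\psi_B$ is false there by~\eqref{eq:fool}. Thus the $2^{2^k}$ subformulae $\psi_A$ are pairwise distinct.
\end{proof}

\subsection{Formula Size}\label{sec:size}

We adapt the construction of~\cite[Section~6]{JKW26}, in which different bits of a long counter are checked on different bisimilar copies of a path.

Let $k\geq1$, $M=2^{2^k}$, and $\sigma'_k=\{S,R_0,R_1,E,p_1,\dots,p_k\}$. We now read indices as numbers below $2^k$. The \emph{value} of a point is the number below $M$ whose $i$-th bit is $1$ iff the point has an $E$-successor of index $i$. Private variables $q_1,\dots,q_k$ encode another number below $2^k$, the \emph{thread} of the point. A \emph{child} is an $R_0$- or $R_1$-successor, and $\Box\psi$ abbreviates $[R_0]\psi\wedge[R_1]\psi$. We use the following formulae of size $O(k)$.
\begin{itemize}
\item $\mn{eq}=\mn{eq}(q)$ says that the index equals the thread, and $\mn{lt}=\mn{lt}_k$ says that it is smaller. Here $\mn{lt}_0=\bot$ and $\mn{lt}_i=(\neg p_i\wedge q_i)\vee((p_i\leftrightarrow q_i)\wedge\mn{lt}_{i-1})$.
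\item $\mn{keep}$ says that all children and $E$-successors have the current thread.
\item $\mn{inc}$ says that all $S$-successors have the next thread modulo $2^k$. It uses $k$ private variables for the carries.
\end{itemize}
Decrementing a positive number flips a bit iff no lower bit is set. Accordingly, put $\mn{bit}=(\dia{E}\mn{eq}\leftrightarrow\dia{E}\mn{lt})$. With private variables $f,g$, let $\mn{count}$ be the conjunction of
\begin{align*}
&[U]\big(f\to g\wedge\dia{S}f\wedge\mn{inc}\big),\\
&[U]\big(g\to\mn{keep}\wedge\Box g\wedge(\dia{E}\top\vee\Box\bot)\big),\\
&[U]\big(g\to(\mn{bit}\to\Box\dia{E}\mn{eq})\wedge(\neg\mn{bit}\to\Box\neg\dia{E}\mn{eq})\big).
\end{align*}
An edge from a point of value $z$ to a child of value $z'$ is \emph{$i$-correct} if $z\geq1$ and the $i$-th bits of $z'$ and $z-1$ agree. Under $\mn{count}$, all edges along paths of children from a $g$-point with thread $i$ are $i$-correct. Let $\delta_i\in\Hb(\sigma'_k)$ say that all edges along paths of children of length at most $M$ are $i$-correct, and put $\delta=\bigwedge_{i<2^k}\bigvee_{j<2^k}\dia{S}^j\delta_i$. An edge that is $i$-correct for all $i$ decrements the value. Hence, for a nominal $b$,
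\begin{equation}\label{eq:delta}
f\wedge\mn{count}\models\delta\qquad\text{and}\qquad b\wedge[S]b\wedge\delta\models\Box^M\bot.
\end{equation}

\begin{theorem}\label{thm:size}
The $\Hfull$-formulae $\varphi_1=f\wedge\mn{count}\wedge[U](g\to\neg\Box\bot)$ and $\varphi_2=b\wedge[S]b$ have size $O(k)$ and an $\Hb(\sigma'_k)$-separator. Every $\Gfull(\sigma'_k)$-separator for them has size at least $2^{M-2}$.
\end{theorem}
\begin{proof}
By~\eqref{eq:delta}, $\delta\wedge\neg\Box^M\bot$ is a separator. Let $\chi$ be any separator, let $m=M-2$, and let $w\in\{0,1\}^m$.

We build a model with disjoint paths $y_0,\dots,y_m$ and $x^i_0,\dots,x^i_m$ for $i\in\mathbb N$. On each path, the edges are $R_{w_1},\dots,R_{w_m}$, and the point at position $j$ has value $M-1-j$. Values are represented by fresh $E$-leaves, one for each set bit, and $p_1,\dots,p_k$ are false on the paths. Add an $S$-loop at $y_0$ and $S$-edges from $x^i_0$ to $x^{i+1}_0$. Continue the path ending in $x^i_m$ forever by $(i\bmod2^k)$-correct $R_0$-edges. This is possible because another bit can keep the value positive. We can make $\varphi_2$ true at $y_0$. We can also make $\varphi_1$ true at $x^0_0$: put $f$ at all $x^i_0$, put $g$ on the infinite paths, and give the $i$-th of them and its leaves the thread $i\bmod2^k$. So $x^0_0$ and $y_0$ disagree on $\chi$.

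We descend in the syntax tree of $\chi$, maintaining an occurrence of a subformula on which some $x^i_j$ and $y_j$ disagree, and above which the modal operators spell $S^iR_{w_1}\cdots R_{w_j}$. Let $j<m$. The two points agree on atoms and on formulae beginning with $\dia{U}$ or an $E$-modality. For each of $S,R_0,R_1$, they have equally many successors, and at most one. So there are three possibilities. The occurrence is Boolean, and we pass to an argument on which the points disagree. Or it begins with an $S$-modality and $j=0$, and we increase $i$. Or it begins with an $R_{w_{j+1}}$-modality, and we increase $j$.

As the syntax tree is finite, we reach $j=m$. The occurrence reached determines $w$, so $\chi$ has at least $2^m$ nodes.
\end{proof}

\section{Separators with Converse Modalities}

The logic $\Hconv$ extends $\Hfull$ by operators $\dia{R^-}$, interpreted by the converse of $R$. Its bisimulations satisfy the condition on successors also for $R^-$, whenever $R\in\sigma$. We prove the two halves of Theorem~\ref{thm:conv} in turn.

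\begin{lemma}\label{lem:convupper}
If $\varphi_1,\varphi_2\in\Hconv$ are not jointly $\Hconv(\sigma)$-consistent, then the DAG of an $\Hconv(\sigma)$-separator can be computed in time $2^{2^{2^{O(n)}}}$.
\end{lemma}
\begin{proof}
Let $\rho$ range over relation symbols and their converses, where $(R^-)^-=R$, and count $R^-$ as a member of $\sigma$ if $R$ is one. Write $t\leadsto_\rho s$ if
\begin{itemize}
\item $\psi\in s$ implies $\dia{\rho}\psi\in t$, for all $\dia{\rho}\psi\in\Phi$, and
\item $\psi\in t$ implies $\dia{\rho^-}\psi\in s$, for all $\dia{\rho^-}\psi\in\Phi$.
\end{itemize}
We run the construction of Section~\ref{sec:upper} with $\tau=1$ and with $\rho$ in place of $R$, and require in addition that $t\leadsto_\rho s$ for all entries $s$ of a $\rho$-list for $t$. Lemma~\ref{lem:step} remains true, by admitting only such entries in $\eta(\{X\},u)$. The proof of Lemma~\ref{lem:sound} is unchanged. For the number of rounds, put
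\[
m_0=2,\qquad m_{j+1}=(N+1)m_j+2,\qquad d=(N^2+1)\,m_{2^N+1}.
\]
Then $d$ and the number~\eqref{eq:count} of histories are $2^{2^{2^{O(n)}}}$. Only Lemma~\ref{lem:key} needs a new proof.

Let $h,\K,x_0$ be as in Section~\ref{sec:stab}. The sequence $A^0,\dots,A^{d-1}$ changes at most $N^2$ times, so it is constant on an interval $I$ of $m_{2^N+1}$ indices. Let $D_j$ consist of the mosaics $X$ such that, for some $x$, we have $\mos^\ell(x)=X$ for $m_j$ consecutive $\ell\in I$. These sets descend, so $D_j=D_{j+1}$ for some $j\leq2^N$. Call this set $D$.

The mosaic of a point changes at most $N$ times. Thus, within any $(N+1)m_j$ consecutive indices of $I$, it takes a value in $D$. In particular, every $\mos^d(x)$ is included in a member of $D$. From $\Theta^h_1\wedge\Theta^h_2$, we conclude that every type in $T$ occurs in a member of $D$ and that every member of $D$ meets both $T_1$ and $T_2$. Moreover, some member contains types $t_1\in T_1$ and $t_2\in T_2$ with $\varphi_i\in t_i$. By (M3), the choice of $I$, and $m_j\geq2$, every named type occurs in only one member.

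Write $X\to_\rho Y$ if, for $i=1,2$ and every $t\in X\cap T_i$, there is $s\in Y\cap T_i$ with $t\leadsto_\rho s$. The points of $\M_i$ are the pairs $(X,t)$ with $X\in D$ and $t\in X\cap T_i$. Variables and nominals are interpreted according to $t$. There is an $R$-edge from $(X,t)$ to $(Y,s)$ iff $t\leadsto_Rs$ and, in case $R\in\sigma$, also $X\to_RY$ and $Y\to_{R^-}X$. By construction, relating points with equal first components gives an $\Hconv(\sigma)$-bisimulation.

It remains to show, by induction on $\psi\in\Phi$, that $(X,t)$ satisfies $\psi$ iff $\psi\in t$. Given (Q2) and the definition of $\leadsto_\rho$, the only task is to find a witness for $\dia{\rho}\psi\in t$. For $\rho\notin\sigma$, (Q3) provides one. Let $\rho\in\sigma$. Since $X\in D_{j+1}$, some $x$ has mosaic $X$ throughout an interval $\{\ell_0,\dots,\ell_1\}\subseteq I$ of $m_{j+1}$ indices. By (M2), there are a $\rho$-successor $y$ of $x$ and a type $s\in\mos^{\ell_1-1}(y)\cap T_i$ with $\psi\in s$ and $t\leadsto_\rho s$. For some $\ell$ with $\ell_0<\ell<\ell_1$, the mosaic $Y=\mos^\ell(y)$ is in $D$, and it contains $s$ by (M1). Applying (M2) at $x$ and at $y$ gives
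\[
X=\mos^{\ell+1}(x)\to_\rho Y\qquad\text{and}\qquad Y\to_{\rho^-}\mos^{\ell-1}(x)=X.
\]
Hence $(Y,s)$ is the required witness.
\end{proof}

\begin{lemma}\label{lem:convlower}
For every $k\geq1$, there are $\varphi_1,\varphi_2\in\Hconv$ and a signature $\sigma$ containing their shared symbols, all of size $O(k)$, such that $\Hconv(\sigma)$-separators exist and all have DAG-size at least $2^{M-1}$, where $M=2^{2^k}$.
\end{lemma}
\begin{proof}
We use the notation of Section~\ref{sec:size}. Let $\sigma$ extend $\sigma'_k$ by relation symbols $F,G_1,G_2$ and a variable $\mn{root}$. With private variables $\mn{start},\mn{done}$ and a private nominal $a$, let $\varphi_1$ be the conjunction of
\begin{align*}
&\mn{count}\wedge\dia{U}(\mn{root}\wedge f\wedge\mn{start})\wedge\dia{G_1}a\wedge\dia{G_2}[F]\mn{done},\\
&[U]\big(\mn{start}\to\dia{R_0}\mn{start}\vee\dia{F^-}a\big),\\
&[U]\big(\mn{done}\to\neg\mn{root}\wedge[R_0^-]\dia{R_1}\mn{start}\wedge[R_1^-]\mn{done}\big).
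\end{align*}
With private nominals $b,b'$, let $\varphi_2=[U](\mn{root}\to b\wedge[S]b)\wedge[G_1]b'\wedge[G_2]b'$.

\emph{Existence.} Suppose that $\M_1,\M_2$ witness joint consistency. Let $\sim$ be bisimilarity with respect to $\sigma$, including converses, which is an equivalence relation on the points of the two models. Then $a^{\M_1}\sim(b')^{\M_2}\sim e$ for some point $e$ of $\M_1$ satisfying $[F]\mn{done}$.

We show by induction on $j$ that every point $x$ of $\M_1$ satisfying $\mn{start}\wedge\Box^j\bot$ is bisimilar to a $\mn{done}$-point of $\M_1$. The case $j=0$ is vacuous. If $x$ is an $F$-successor of $a^{\M_1}$, it is bisimilar to an $F$-successor of $e$, which satisfies $\mn{done}$. Otherwise, $x$ has an $R_0$-successor satisfying $\mn{start}$. By induction, this successor is bisimilar to a $\mn{done}$-point, which has an $R_0$-predecessor $x'\sim x$. Then $x'$ has an $R_1$-successor satisfying $\mn{start}\wedge\Box^{j-1}\bot$. By induction again, it is bisimilar to a $\mn{done}$-point. The latter has an $R_1$-predecessor bisimilar to $x$, and this predecessor satisfies $\mn{done}$.

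Now take a point $z$ of $\M_1$ satisfying $\mn{root}\wedge f\wedge\mn{start}$. It is bisimilar to a point of $\M_2$ satisfying $b\wedge[S]b$, so it satisfies $\Box^M\bot$ by~\eqref{eq:delta}. Hence $z$ is bisimilar to a $\mn{done}$-point, which contradicts $\mn{root}\in\sigma$. By Lemma~\ref{lem:convupper}, a separator exists.

\emph{Size.} Let $P=2^{M-1}$. The model $\K$ contains a full binary tree of depth $M-1$, with $R_0$ leading to left children and $R_1$ to right children. Tree nodes at depth $j$ have value $M-1-j$, represented by attached $E$-leaves. The root has an $S$-loop and is the only point satisfying $\mn{root}$. Let $y_1,\dots,y_P$ be the bottom nodes of the tree, from left to right. Add points $e_0,\dots,e_P$ with $F$-edges from $e_j$ to $y_1,\dots,y_j$. For all $0\leq i,j\leq P$, add a point $x_{i,j}$ with a $G_1$-edge to $e_i$ and a $G_2$-edge to $e_j$. No variable holds at the added points.

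Let $\chi$ be a separator and let $j<P$. We can make $\varphi_2$ true at $x_{j,j}$, so $\chi$ is false there. Next, take $2^k$ disjoint copies of $\K$ and replace the $S$-loops by an $S$-cycle through the roots. The projection onto $\K$ is an $\Hconv(\sigma)$-bisimulation. We make $\mn{count}$ true by putting $f$ at the roots and $g$ at the tree nodes, and giving the $i$-th copy the thread $i$. In one copy, let $a$ denote $e_{j+1}$. In the same copy, let $\mn{done}$ hold at the tree nodes whose rightmost bottom descendant is among $y_1,\dots,y_j$, and let $\mn{start}$ hold at those whose leftmost bottom descendant is among $y_1,\dots,y_{j+1}$. Then $\varphi_1$ holds at $x_{j+1,j}$ in that copy. So $\chi$ is true at $x_{j+1,j}$ in $\K$.

Suppose that $e_j$ and $e_{j+1}$ agree on all subformulae of $\chi$ of the form $\dia{F}\psi$. Their only other edges lead back to the points $x_{\cdot,\cdot}$, and these have only their $G_1$- and $G_2$-edges. So a simultaneous induction shows that the pairs $(e_j,e_{j+1})$, $(x_{j,i},x_{j+1,i})$, and $(x_{i,j},x_{i,j+1})$, for all $i$, agree on every subformula of $\chi$. This is impossible for $(x_{j,j},x_{j+1,j})$. Thus, for each $j<P$, some subformula $\dia{F}\psi$ distinguishes $e_j$ from $e_{j+1}$. The sets of $F$-successors grow along $e_0,\dots,e_P$, so each such subformula changes its truth value at most once. Hence there are at least $P$ of them.
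\end{proof}

\section{Discussion}

We have determined the worst-case size, DAG-size, and construction time of Craig interpolants for all logics in $\HL\cup\GL$. Grades and the $@$-operator affect none of these bounds, and the universal modality affects only formula size. We close with an application and two open problems.

\subparagraph*{Ontologies and Weaker Languages.}
In Theorem~\ref{thm:upper}, the language of the separator is independent of that of the input. An interpolant for a concept inclusion $C\sqsubseteq D$ under an ontology $\mathcal O$ is a separator for $C\wedge[U]\mathcal O$ and $\neg D\wedge[U]\mathcal O$. Hence $\mathcal{ALCO}$- and $\mathcal{ALCQO}$-interpolants under $\mathcal{ALCQO}$-ontologies can be computed as DAGs in doubly exponential time. For signatures without nominals, this includes $\mathcal{ALC}$-interpolants under $\mathcal{ALCQ}$-ontologies, for which~\cite{JKW25} gives a fourfold exponential time algorithm.

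\subparagraph*{Open Problems for Converse.}
Theorem~\ref{thm:conv} places the formula size of interpolants in $\Hconv$ between three and four exponentials, and we do not know the exact bound. Our proof of Lemma~\ref{lem:convupper} also uses the universal modality in the separator. We leave open the corresponding bounds for logics that have converse but no universal modality.

\end{document}
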